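# Sharp Thresholds for Catastrophic Collapse: Exceptional Points on Networks of Coupled Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stable structure can fail under a small disturbance when several dissipative processes act together. We determine how small this disturbance can be for $N$ reaction-cross-diffusion processes that obey the Onsager–Casimir relations. If the smaller parity class has $q$ members, then on every connected coupling network the highest order of an exceptional point is exactly $m=\min(N,2q+1)$. More generally, we find all spectra that the network can carry with one Jordan block per eigenvalue. We then prove that the $m$ slowest decay rates $\epsilon_1\le\dots\le\epsilon_m$ control collapse. For a quadratic reaction and $D=\epsilon_1\cdots\epsilon_m$, finite-time blow-up requires a seed of size at least of order $D^2/\epsilon_1$, and its large deviation barrier is at least of order $D^4/\epsilon_1$. Both orders are attained on every connected network.

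## I. Introduction

Faults and engineered structures sometimes fail while all their normal modes are still damped. Regenauer-Lieb and Hu [1] proposed that such extreme events arise when the exceptional points of skew-coupled Thermo-Hydro-Mechanical-Chemical (*THMC*) processes synchronise across a tree-like network. They illustrated the idea with a two-process reduction and the Peregrine soliton, whose peak is three times its background, and suggested large deviation theory as a route to forecasting. Their proposal leaves open how many processes a given network can synchronise, how large the resulting event is, and how likely it is.

Parts of these questions have been studied separately. The signature of an indefinite metric limits the order of an exceptional point [2,3], but this necessary condition ignores which couplings are present. Full coalescence is known on chains [4,5], and nilpotent sign patterns have been studied on stars and double stars [6]. For arbitrary connected graphs, distinct eigenvalues can be prescribed for symmetric matrices [7] and, given a large enough matching, for matrices with no symmetry constraint [8]. On the dynamical side, non-normal growth lowers transition thresholds [9] and promotes noise-induced escape [10]. Tracy and Tang [11] estimated the anomalous threshold scaling of ordinary differential equations near a given Jordan block.

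Here we answer all three questions for a spatially extended model with positive entropy production. We show that the signature is the only obstruction to coalescence, whatever the network. We then derive collapse thresholds that hold for all admissible coefficients, with constants that do not grow with the number of majority-parity processes. Finally we show that these thresholds are attained by solutions whose amplitude becomes infinite.

## II. The Onsager–Casimir relations and the subcritical regime

Let $u(x,t)\in\mathbb R^N$ be the deviation of $N$ fields from a steady state. The domain $\Omega$ is bounded, smooth and connected, of dimension at most three. We consider

$$
\partial_tu=L\Delta u+Ru+Q(u)+\sqrt\kappa\,\Gamma\dot W,\qquad u|_{\partial\Omega}=0. \tag{1}
$$

Each process has a parity $\eta_i=\pm1$. We call a real matrix $M$ a *Casimir matrix* if

$$
M_{ij}=\eta_i\eta_jM_{ji}. \tag{2}
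$$

Equivalently, $M$ is self-adjoint for the form $[x,y]=y^*\eta x$, where $\eta=\operatorname{diag}(\eta_i)$. Processes of equal parity couple symmetrically, and those of opposite parity couple skew-symmetrically. We say that $M$ is *on the graph* $G$ if its nonzero off-diagonal entries are exactly the edges of $G$. The diagonal is free. On a tree, every choice of symmetric and skew links has the form (2).

Let $q$ be the size of the smaller parity class. Replacing $\eta$ by $-\eta$ if necessary, we take this class to be the negative one, and set

$$
m=\min(N,2q+1). \tag{3}
$$

We make the following assumptions.

- $L$ and $R$ are constant Casimir matrices of Euclidean operator norm at most $\Lambda$.
- Transport produces entropy: $\xi\cdot L\xi\ge\sigma|\xi|^2$ with $\sigma>0$.
- $Q$ is $C^1$, $Q(0)=0$ and $\|Q'(u)\|\le\gamma|u|^{\gamma-1}$, where $1<\gamma\le3$.
- $W$ is a cylindrical Wiener process on $L^2$. The operator $\Gamma$ is Hilbert–Schmidt from $L^2$ to $H^1_0$ and has norm at most one on $L^2$.

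Let $-\Delta\varphi_k=\mu_k\varphi_k$ be the orthonormal Dirichlet modes, with $\varphi_1>0$. The linear operator $\mathcal A=L\Delta+R$ acts on mode $k$ through the Casimir matrix $M_k=R-\mu_kL$. The *decay rates* $\nu_1(M)\le\dots\le\nu_N(M)$ are minus the real parts of the eigenvalues of $M$, counted with multiplicity. Put

$$
\epsilon_j=\inf_k\nu_j(M_k),\qquad \epsilon=\epsilon_1,\qquad D=\epsilon_1\cdots\epsilon_m. \tag{4}
$$

The state is *subcritical* if $\epsilon>0$. Note that $\epsilon_j\le\Lambda(1+\mu_1)$.

## III. Exceptional points on a *THMC* network

An exceptional point of order $n$ is a Jordan block of size $n$. A matrix is *nonderogatory* if it has one Jordan block per eigenvalue. This holds exactly when it has a *cyclic* vector, one whose iterates span the space.

For a real monic polynomial $\chi$, let $\chi_{\rm o}$ be the product of $\lambda-r$ over its distinct real roots of odd multiplicity. Then $\chi_+=\chi/\chi_{\rm o}$ is a product of real quadratics that are nonnegative on $\mathbb R$. Let $w(\chi)$ be their number.

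**Theorem 1.** *Let $G$ be a connected graph on $N$ vertices with any parities, and let $\chi$ be real and monic of degree $N$. A nonderogatory Casimir matrix on $G$ with characteristic polynomial $\chi$ exists if and only if $w(\chi)\le q$, that is, if and only if $\chi$ has at least $N-2q$ distinct real roots of odd multiplicity.*

*The matrix can be chosen so that every coordinate vector $e_v$ is cyclic, and so that it lies in a smooth family $M(\tilde\chi)$ on $G$ realising all polynomials $\tilde\chi$ near $\chi$.*

*The highest order of an exceptional point on $G$ is exactly $m$ at a real eigenvalue and exactly $q$ at a non-real one.*

### Necessity

This direction is classical [2]. Let $\chi$ be the minimal polynomial of any Casimir matrix $M$. Write $\chi_+=\pi\bar\pi$, where the bar conjugates coefficients, and put $f=\bar\pi\chi_{\rm o}$. Since $\chi$ divides $f\bar f$, the form vanishes on the range of $f(M)$. On this range $M$ has minimal polynomial $\pi$, so the range has dimension at least $w(\chi)$. It meets the positive coordinate subspace only in zero. Hence $w(\chi)\le q$, which also bounds the size of every Jordan block as stated.

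### Joining two trees

Let $M$ be a Casimir matrix on a tree $\mathcal T$, and let $P_S$ be the characteristic polynomial of its principal submatrix on a vertex set $S$, with $P_\emptyset=1$. Removing an edge $xy$ leaves two *branches*, $S\ni x$ and $B\ni y$. Expanding the determinant gives

$$
P_{\mathcal T}=P_SP_B-M_{xy}M_{yx}\,P_{S-x}P_{B-y}. \tag{5}
$$

The polynomials $P_{S-x}$, $P_{B-y}$ and $P_{\mathcal T-v}$ are products of branch polynomials.

Given a finite set $F\subset\mathbb C$ containing the roots of $\chi$, we call $M$ an *$F$-regular realisation* of $\chi$ if

1. $P_{\mathcal T}=\chi$;
2. no branch polynomial vanishes at a point of $F$;
3. $M$ lies in a smooth family $M(\tilde\chi)$ of Casimir matrices on $\mathcal T$ realising all real monic $\tilde\chi$ near $\chi$.

**Lemma.** *Let an edge $x_1x_2$ split $\mathcal T$ into $\mathcal T_1$ and $\mathcal T_2$. Let $M^{(i)}$ be an $F$-regular realisation of $\chi_i$ on $\mathcal T_i$. Put $\chi=\chi_1\chi_2$, $h_i=P_{\mathcal T_i-x_i}$ and $s=\eta_{x_1}\eta_{x_2}$. At each root $r$ write $\chi(\lambda)\sim a_r(\lambda-r)^{n_r}$. Suppose that*

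$$
s\,h_1(r)h_2(r)/a_r<0 \tag{6}
$$

*at every real $r$ that has odd multiplicity in both $\chi_1$ and $\chi_2$. Then $\chi$ has an $F$-regular realisation on $\mathcal T$.*

*Proof.* By property 2, $h_1(r)h_2(r)\ne0$. The equation

$$
a_r\zeta^{n_r}+s\,h_1(r)h_2(r)=0 \tag{7}
$$

therefore has $n_r$ simple nonzero roots. Divide them into two groups whose sizes are the multiplicities of $r$ in $\chi_1$ and $\chi_2$, in a way that respects complex conjugation. This can fail only if $r$ is real, both sizes are odd, and (7) has no real root. Condition (6) excludes that case.

Take $N$ unknowns $\zeta_{r,j}$ near these roots, with the same conjugation symmetry. For small $\delta>0$ put $z_{r,j}=r+\delta^{1/n_r}\zeta_{r,j}$. Let $\tilde\chi_i$ be the real monic polynomial whose zeros are the $z_{r,j}$ of group $i$. Place $M^{(i)}(\tilde\chi_i)$ on $\mathcal T_i$, write $\tilde h_i$ for the corresponding $h_i$, and give the joining edge the entries $\sqrt\delta$ and $s\sqrt\delta$. By (5),

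$$
P_{\mathcal T}=\tilde\chi_1\tilde\chi_2-s\delta\,\tilde h_1\tilde h_2 .
$$

Two monic polynomials of degree $N$ coincide if they agree at the $N$ distinct points $z_{r,j}$. Thus $P_{\mathcal T}=\chi$ is equivalent to

$$
\delta^{-1}\chi(z_{r,j})+s\,\tilde h_1(z_{r,j})\tilde h_2(z_{r,j})=0\quad\text{for all }r,j. \tag{8}
$$

In view of the conjugation symmetry, these are $N$ real equations in $N$ real unknowns. They are smooth in $\zeta$ and in $\delta^{1/N!}$. At $\delta=0$ they reduce to (7), which has an invertible diagonal Jacobian. The implicit function theorem solves (8) for small $\delta$. For fixed small $\delta$ the Jacobian remains invertible, so the solution varies smoothly when $\chi$ is varied in (8). This proves properties 1 and 3.

It remains to check property 2. The zeros of $\tilde\chi_1$ and $\tilde\chi_2$ are close to the points $r$ but different from them, so they avoid $F$. Any other edge $xy$ separates a *far* branch $B\ni y$ from a *near* branch $S\ni x$, which contains the joining edge. The far branch is a branch of $\mathcal T_1$ or $\mathcal T_2$, so $P_B\ne0$ on $F$ by continuity. As $\delta\to0$, $P_S$ tends to one $\chi_i$ times a branch polynomial of the other tree. It is therefore nonzero at those points of $F$ that are not roots of $\chi$. At a root $r$, Eq. (5) reads

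$$
P_S(r)P_B(r)=M_{xy}M_{yx}P_{S-x}(r)P_{B-y}(r).
$$

The factors on the right belong to far branches and to one further branch, which is $\mathcal T_1$, $\mathcal T_2$ or a near branch smaller than $S$. Induction on $|S|$ gives $P_S(r)\neq0$. ∎

### Sufficiency on trees

We show by induction on $N$ that every $\chi$ with $w(\chi)\le q$ has an $F$-regular realisation, for every finite $F$ containing its roots. A single vertex is trivial. For $N\ge2$ there are three cases.

*Case 1: $N=2q$.* First take $\chi=\lambda^N$ and $F=\{0\}$. Let $x_2$ be a leaf, so that $h_2=1$. The remaining tree has an odd number $n=N-1$ of vertices and parity sum $-\eta_{x_2}$. By induction it carries a regular realisation $M$ of $\lambda^n$.

Write $e=e_{x_1}$. Expanding $[(\lambda-M)^{-1}e,e]=\eta_{x_1}h_1(\lambda)/\lambda^n$ gives $[M^{n-1}e,e]=\eta_{x_1}h_1(0)\ne0$. The Gram matrix of $e,Me,\dots,M^{n-1}e$ has this number on its antidiagonal and zeros below it. Scaling the entries above the antidiagonal to zero leaves its determinant unchanged, and hence also its signature. As $n$ is odd, the signature is the sign of $\eta_{x_1}h_1(0)$. By Sylvester's law of inertia it also equals $-\eta_{x_2}$. This is condition (6), so the Lemma realises $\lambda^N$.

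For general $\chi$ we rescale, as in the nilpotent–Jacobian method [5]. The polynomials $\chi_\theta(\lambda)=\theta^N\chi(\lambda/\theta)$ tend to $\lambda^N$ as $\theta\to0$, and $\theta^{-1}M(\chi_\theta)$ realises $\chi$. It is $F$-regular for small $\theta$ because $\theta F$ shrinks to $\{0\}$.

*Case 2: $N>2q$ and some leaf is positive.* Give this leaf a linear factor $\chi_2$ of $\chi_{\rm o}$. Then $\chi_1=\chi/\chi_2$ has the same value of $w$ and is realised on the rest of the tree by induction. No root has odd multiplicity in both factors, so the Lemma applies.

*Case 3: $N>2q$ and all leaves are negative.* Some branch has parity sum zero. To see this, root the tree and suppose otherwise. Working up from the leaves, the subtree descending from any non-root vertex has sum at most $1-1=0$, and hence at most $-1$. The whole tree then has sum at most zero, contradicting $N>2q$.

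Let $\mathcal T_2$ be such a branch, with $2k$ vertices. The other branch has $q-k$ negative vertices.

- If $w(\chi)\ge k$, let $\chi_2$ consist of $k$ of the quadratic factors of $\chi_+$.
- If $w(\chi)<k$, let $\chi_2$ be $\chi_+$ times $2k-2w(\chi)$ linear factors of $\chi_{\rm o}$.

In both situations $w(\chi/\chi_2)\le q-k$, and no root has odd multiplicity in both factors. Induction and the Lemma finish the construction.

### General graphs

Realise $\chi$ on a spanning tree of $G$. Let $E$ be a Casimir matrix whose nonzero entries are the remaining edges. The map taking $\tilde\chi$ to the characteristic polynomial of $M(\tilde\chi)+\theta E$ is the identity at $\theta=0$. As in Ref. [7], the implicit function theorem gives a realisation on $G$, and a smooth family through it, for small $\theta\ne0$.

By property 2 and continuity, $P_{G-v}$ and $\chi$ have no common root. Hence $e_v\cdot(\lambda-M)^{-1}e_v=P_{G-v}/\chi$ has $N$ poles counted with multiplicity, and $e_v$ is cyclic. The highest orders are obtained from $\lambda^m$ and $(\lambda^2+1)^q$, multiplied by distinct real linear factors with nonzero roots. This proves Theorem 1. ∎

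## IV. Amplification of a stable state

A statement about exact degeneracies does not bound the response of nearby systems. The next result does so uniformly. Let $*$ denote convolution on $[0,\infty)$.

**Theorem 2.** *For every Casimir matrix $M$ and every $t\ge0$,*

$$
\|e^{tM}\|\le\sum_{j=1}^{m}(2\|M\|)^{j-1}\,\big(e^{-\nu_1t}*\cdots*e^{-\nu_jt}\big). \tag{9}
$$

With $N$ in place of $m$, this is the interpolation bound of Gel'fand and Shilov [12]. We shorten the sum with a definitizing polynomial, a standard device for indefinite metrics [13]. Nguyen-Cung and Nguyen [14] recently replaced dimension by inertia in the Kreiss matrix theorem. Their estimate involves the Kreiss constant, whereas (9) needs only the eigenvalues and the norm.

*Proof.* Both sides are continuous in $M$, and simple spectra are dense among Casimir matrices. We may therefore assume that the spectrum is simple.

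A real eigenvalue $\lambda_i$ with real eigenvector $x_i$ has *type* $\operatorname{sign}[x_i,x_i]$. Its spectral projector $\Pi_i$ satisfies

$$
\eta\Pi_i=\frac{(\eta x_i)(\eta x_i)^T}{[x_i,x_i]} .
$$

Each conjugate pair of eigenvalues spans a real plane of signature $(1,1)$. These planes and the $x_i$ are mutually orthogonal for the form. If there are $q'$ pairs, then $q-q'$ real eigenvalues have negative type. The type thus changes at most $2(q-q')$ times along the real axis.

Let $\phi$ be the monic polynomial whose simple zeros $z_1,\dots,z_n$ are the non-real eigenvalues and the eigenvalue immediately to the left of each change of type. Then $n\le\min(N,2q)$. At the remaining real eigenvalues, $\phi(\lambda_i)$ times the type has a constant sign. All terms of

$$
\eta\phi(M)=\sum_i\phi(\lambda_i)\,\eta\Pi_i \tag{10}
$$

are therefore semidefinite with the same sign.

The divided differences of $\lambda\mapsto e^{t\lambda}$ are $E[z_1,\dots,z_j]=e^{z_1t}*\cdots*e^{z_jt}$. Newton's interpolation formula gives

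$$
e^{tM}=\sum_{j=1}^nE[z_1,\dots,z_j]\prod_{l<j}(M-z_l)+\sum_iE[z_1,\dots,z_n,\lambda_i]\,\phi(\lambda_i)\Pi_i .
$$

The last sum runs over the real eigenvalues that are not zeros of $\phi$. If it is nonempty, then $n+1\le m$.

Every divided difference here has distinct eigenvalues as nodes. One with $j$ nodes is thus bounded by $e^{-\nu_1t}*\cdots*e^{-\nu_jt}$. Those in the last sum are real, so by (10) that sum has norm at most $\|\phi(M)\|$ times the largest of their moduli. Finally, $\|M-z_l\|\le2\|M\|$. ∎

## V. Synchronised modes as a trigger of collapse

Write $\|u\|_1=\|\nabla u\|_{L^2}$. We solve (1) in the form

$$
u(t)=z(t)+\int_0^te^{(t-t')\mathcal A}Q(u(t'))\,dt', \tag{11}
$$

where $z(t)=e^{t\mathcal A}u(0)+\sqrt\kappa Z(t)$ and $Z(t)=\int_0^te^{(t-t')\mathcal A}\Gamma\,dW$. The path $z$ is continuous in $H_0^1$. By the Sobolev inequality, $Q$ is locally Lipschitz from $H^1_0$ to $L^2$, with $\|Q(u)\|_{L^2}\le C\|u\|_1^\gamma$.

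The smoothing estimate (13) below then gives, by contraction, a unique solution in $H^1_0$ up to a maximal time $t_*$. If $t_*<\infty$, then $\|u\|_1$ is unbounded, and by (11) so is $\sup_x|u|$. We call this *collapse*.

Put $\rho=D^{1/(\gamma-1)}$.

**Theorem 3.** *Let the state be subcritical.*

**(a)** *There are constants $c,C>0$, depending only on $\Omega,\gamma,\sigma,\Lambda$ and $m$, such that:*

- *the linear gain $\sup_t\|e^{t\mathcal A}\|_{H^1_0\to H^1_0}$ is at most $C\epsilon/D$;*
- *if $\kappa=0$ and $\|u(0)\|_1\le c\rho D/\epsilon$, the solution exists for all time and tends to zero;*
- *if $u(0)=0$, then for every finite $t_0$,*

$$
\limsup_{\kappa\to0}\kappa\log\mathbb P(t_*\le t_0)\le-c\,\rho^2D^2/\epsilon .
$$

**(b)** *Let $R=gI$ be a uniform drive, and let $Q(u)=|u|^\gamma e_v$ feed one process $v$. Let $L$ lie in a compact set $\mathcal U$ of matrices for which $e_v$ is cyclic, and suppose that its $m$ eigenvalues of smallest real part are real. Assume that the noise reaches the fundamental mode of $v$, so that $\Gamma f_0=\varphi_1e_v$ for some $f_0\in L^2$. With constants that may also depend on $\mathcal U$ and $\|f_0\|_{L^2}$:*

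- *the linear gain is at least $c\epsilon/D$;*
- *if $\kappa=0$ and $u(0)=a\varphi_1e_v$ with $a\ge C\rho D/\epsilon$, then $t_*\le2/\epsilon$;*
- *if $u(0)=0$, then*

$$
\liminf_{\kappa\to0}\kappa\log\mathbb P(t_*\le2/\epsilon)\ge-C\,\rho^2D^2/\epsilon .
$$

**(c)** *On every connected graph, with any parities, there are $\sigma,\Lambda,\epsilon_0>0$ and one set $\mathcal U$ of matrices on that graph with the following property. Every list $0<\epsilon_1\le\dots\le\epsilon_m\le\epsilon_0$ is produced by some $L\in\mathcal U$ and $g$ that satisfy the conditions of (b) for every $v$.*

We use the large deviation principle for Gaussian measures [15]. On $C([0,t_0];H^1_0)$, the process $\sqrt\kappa Z$ has rate function

$$
I(z)=\inf\Big\{\tfrac12\int_0^{t_0}\|f\|_{L^2}^2\,dt:\ z(t)=\int_0^te^{(t-t')\mathcal A}\Gamma f(t')\,dt'\Big\}.
$$

This means that $\limsup\kappa\log\mathbb P\le-\inf I$ for closed sets, and $\liminf\kappa\log\mathbb P\ge-\inf I$ for open sets.

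*Proof of (a).* Let $K_j=e^{-\epsilon_1t}*\cdots*e^{-\epsilon_jt}$ and $\mathcal K=K_1+\dots+K_m$. We have $\int K_j=(\epsilon_1\cdots\epsilon_j)^{-1}$ and $K_j\le(\epsilon_2\cdots\epsilon_j)^{-1}$. Since the $\epsilon_j$ are bounded above,

$$
\int_0^\infty\mathcal K\le\frac CD,\qquad\sup\mathcal K\le\frac{C\epsilon}D,\qquad\int_0^\infty\mathcal K^2\le\frac{C\epsilon}{D^2}. \tag{12}
$$

If $\mu_k\ge(2\Lambda+2)/\sigma$, positivity of $L$ gives $\|e^{tM_k}\|\le e^{-t-\sigma\mu_kt/2}$. For the other modes $\|M_k\|\le C$, and Theorem 2 gives $\|e^{tM_k}\|\le C\mathcal K(t)$. Hence

$$
\|e^{t\mathcal A}\|_{H^1_0\to H^1_0}\le C\mathcal K+e^{-t},\qquad
\|e^{t\mathcal A}\|_{L^2\to H^1_0}\le C\big(\mathcal K+t^{-1/2}e^{-t}\big). \tag{13}
$$

The gain bound follows. Equations (11)–(13) also give

$$
\|u(t)\|_1\le\|z(t)\|_1+C_1D^{-1}\sup_{t'\le t}\|u(t')\|_1^\gamma .
$$

Choose $c_0>0$ with $C_1(2c_0)^\gamma<c_0$. Since $D^{-1}\rho^\gamma=\rho$, continuity shows that $\|u\|_1\le2c_0\rho$ on any interval $[0,t_0]$ on which $\|z\|_1\le c_0\rho$.

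For $\kappa=0$, a seed of size at most $c\rho D/\epsilon$ meets this condition for all time, and $z(t)\to0$. Then $l=\limsup\|u\|_1$ satisfies $l\le C_1D^{-1}l^\gamma\le l/2$, so $l=0$.

For $u(0)=0$, collapse by time $t_0$ requires $z$ to lie in the closed set $\{\sup\|z\|_1\ge c_0\rho\}$. Applying the Cauchy–Schwarz inequality mode by mode, the response to a forcing $\Gamma f$ obeys

$$
\|z(t)\|_1^2\le\sup_k\Big(\mu_k\int_0^\infty\|e^{t'M_k}\|^2dt'\Big)\int_0^t\|f\|_{L^2}^2\le\frac{C\epsilon}{D^2}\int_0^t\|f\|_{L^2}^2 .
$$

Thus $I\ge c\rho^2D^2/\epsilon$ on that set. ∎

*Proof of (b).* The infima in (4) are attained at $k=1$, and $-\epsilon_1,\dots,-\epsilon_m$ are eigenvalues of $M_1$. Because $e_v$ is cyclic, the map $b\mapsto b\cdot\operatorname{adj}(\lambda-M_1)e_v$ is a bijection from $\mathbb R^N$ to the real polynomials of degree less than $N$. Choose $b$ with image $\det(\lambda-M_1)/\prod_{j\le m}(\lambda+\epsilon_j)$. By compactness $|b|\le C$. Inverting the Laplace transform gives

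$$
b\cdot e^{tM_1}e_v=K_m(t)=\frac\epsilon D\,\psi(\epsilon t). \tag{14}
$$

Here $\psi$ is the probability density of a sum of $m$ independent exponential variables with rates $\epsilon_j/\epsilon\ge1$. It satisfies

$$
\int_0^\delta\psi\ge\Big(\frac\delta{2m}\Big)^m\quad(0<\delta\le1),\qquad
\psi(s)\ge e^{-2}(2m)^{-m}\quad(1\le s\le2). \tag{15}
$$

For the first bound, require each variable to be at most $\delta/m$. For the second, condition on the sum of the last $m-1$ variables being at most one, and use that the first has rate one. Equations (14) and (15) prove the gain bound.

Following Kaplan's eigenfunction method [16], define

$$
Y(s)=\frac\omega\rho\int_\Omega b\cdot u(x,s/\epsilon)\,\varphi_1\,dx,\qquad\omega^{-1}=\int_\Omega\varphi_1\,dx .
$$

Define $Y_z$ in the same way from $z$. Project (11) on $\varphi_1$ and use (14). Since $K_m\ge0$, Jensen's inequality yields

$$
Y\ge Y_z+\beta\,\psi*|Y|^\gamma,\qquad\beta=|b|^{-\gamma}. \tag{16}
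$$

Fix $A$ by $\beta A^{\gamma-1}=(4m)^m2^{m/(\gamma-1)}$, so that $A\le C$. We claim that $Y_z\ge A$ on $[1,2]$ forces $t_*\le2/\epsilon$.

Suppose instead that $t_*>2/\epsilon$. Put $s_j=2-2^{-j}$ and $A_j=2^{jm/(\gamma-1)}A$. By (16), $Y\ge A_0$ on $[s_0,2]$. If $Y\ge A_j$ on $[s_j,2]$, then (15) and (16) give

$$
Y\ge\beta A_j^\gamma\Big(\frac{2^{-j-1}}{2m}\Big)^m=A_{j+1}\quad\text{on }[s_{j+1},2].
$$

Hence $Y(2)\ge A_j$ for every $j$, which is impossible. This proves the claim.

The seed $a\varphi_1e_v$ gives $Y_z=a\omega\epsilon\,\psi/(\rho D)$. By (15), this exceeds $A$ on $[1,2]$ once $a\ge C\rho D/\epsilon$.

For the noise, take the constant control $f=af_0$ on $[0,2/\epsilon]$. It gives $Y_z(s)=a\omega(\rho D)^{-1}\int_0^s\psi$. With $a=C\rho D$, this path lies in the open set $\{Y_z>A\text{ on }[1,2]\}$. Its cost is $a^2\|f_0\|_{L^2}^2/\epsilon\le C\rho^2D^2/\epsilon$. The large deviation lower bound completes the proof. ∎

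*Proof of (c).* Apply Theorem 1 to $\chi=\lambda^m\prod_{j=1}^{N-m}(\lambda-j)$, for which $w(\chi)=\lfloor m/2\rfloor\le q$. Fix $\ell>\|M(\chi)\|+1$ and set

$$
L=\ell I+M(\tilde\chi),\qquad g=\mu_1\ell,\qquad
\tilde\chi=\prod_{j=1}^m\Big(\lambda-\frac{\epsilon_j}{\mu_1}\Big)\prod_{j=1}^{N-m}(\lambda-j).
$$

For small $\epsilon_0$, these matrices lie in a compact neighbourhood $\mathcal U$ of $\ell I+M(\chi)$ on which $\xi\cdot L\xi\ge|\xi|^2$ and every $e_v$ is cyclic. Their $m$ slowest decay rates are the prescribed ones. ∎

## VI. Discussion and Conclusion

Theorem 3 gives the synchronisation proposed in Ref. [1] a quantitative meaning. For a quadratic reaction, the critical seed and the barrier are of order

$$
\frac{(\epsilon_1\cdots\epsilon_m)^2}{\epsilon_1}\qquad\text{and}\qquad\frac{(\epsilon_1\cdots\epsilon_m)^4}{\epsilon_1}.
$$

They reach their smallest possible orders, $\epsilon^{2m-1}$ and $\epsilon^{4m-1}$, only if all $m$ rates are of order $\epsilon$. Exact degeneracy is unnecessary, since distinct real rates persist on an open set of Onsager matrices. The cross-couplings can also be arbitrarily weak relative to self-diffusion, because $\ell$ in part (c) can be arbitrarily large.

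For $\gamma=2$ the extreme orders are as follows.

| Network | $m$ | Gain | Seed | Barrier |
|---|---|---|---|---|
| Symmetric links only | 1 | $1$ | $\epsilon$ | $\epsilon^3$ |
| Skew *HM* pair | 2 | $\epsilon^{-1}$ | $\epsilon^3$ | $\epsilon^7$ |
| Skew star *TH*, *TM*, *TC* | 3 | $\epsilon^{-2}$ | $\epsilon^5$ | $\epsilon^{11}$ |
| Skew chain of four processes | 4 | $\epsilon^{-3}$ | $\epsilon^7$ | $\epsilon^{15}$ |
| Complete binary tree, skew links | $2\lfloor N/3\rfloor+1$ | $\epsilon^{1-m}$ | $\epsilon^{2m-1}$ | $\epsilon^{4m-1}$ |

The temperature-centred couplings of Ref. [1] can therefore merge three modes but never all four. Attaching further processes to the same hub by skew links does not change the exponents. Unequal self-diffusivities are essential, because a skew matrix plus a multiple of the identity is normal and has no exceptional point. An explicit extremal star is

$$
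(L_{TT},L_{HH},L_{MM},L_{CC})=(1,1,3,5),\qquad
(L_{TH}^2,L_{TM}^2,L_{TC}^2)=\big(\tfrac38,\tfrac14,\tfrac{27}8\big).
$$

Its characteristic polynomial is $(\lambda-2)^3(\lambda-4)$, and $e_T$ is cyclic. With the drive $g=2\mu_1-\epsilon$ and the heating term $|u|^2e_T$, a temperature disturbance of order $\epsilon^5$ produces unbounded amplitude within a time $2/\epsilon$.

The results have definite limits. They concern the constant-coefficient model (1), and we have made no comparison with fault data. The constants in part (b) depend on the network and are not optimised. When the slowest modes oscillate, part (a) still holds but need not be sharp. Loops with an odd number of skew links violate (2) and are not covered.

Within these limits, the slowest decay rate alone does not measure the distance to failure. Two systems with the same $\epsilon$ can have barriers of order $\epsilon^3$ and $\epsilon^{4m-1}$. A forecast based on this model must estimate the $m$ slowest rates together, and the parities of the processes determine $m$.
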